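\documentclass[11pt,letterpaper]{article}

\usepackage[letterpaper, left=1in, right=1in, top=0.9in, bottom=0.9in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\sloppy

\title{Reducing Shortcut and Hopset Constructions to Halving the Hopbound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haeupler, Jiang and Saranurak showed that an algorithm which lowers the hopbound of a directed graph from $\lambda h$ to $h$, with stretch $1+\eps$, yields shortcuts and hopsets of hopbound $h$ for all directed graphs. Their reduction is randomized, needs $\lambda=\Omega((1+1/\eps^2)\log^3 n)$, and compounds the stretch and the size overhead of the algorithm $O(\log_\lambda^2 n)$ times.

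We show that lowering the hopbound from $2h+2$ to $h$ is enough, and that the losses need to compound only $O(\log_\lambda n)$ times. For hopsets with $\eps\le 0.4$, including exact hopsets, our reduction is deterministic, makes $O(\log_\lambda n)$ calls, and adds only polylogarithmic depth. For shortcuts, we use a new reduction, with polylogarithmic overhead, from strongly connected components to reachability in topologically sorted DAGs. We also handle arbitrary positive real lengths with no dependence on the aspect ratio, and we prove that the compounding of the size cannot be removed entirely.
\end{abstract}

\section{Introduction}

Breadth-first search finds everything a source can reach in linear work, but its depth is the number of hops to the farthest such vertex. Parallel algorithms for reachability and shortest paths in directed graphs therefore start by adding edges that make this number small. In this way Fineman \cite{Fin18} obtained near-linear work and depth $\tO(n^{2/3})$ for reachability. The depth was lowered to $n^{1/2+o(1)}$ in \cite{JLS19}, the same bound was reached for shortest paths in \cite{CFR20,CF23,RHM23}, and it was recently improved for non-sparse graphs in \cite{ABPS26}.

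The added edges form a \emph{shortcut} or a \emph{hopset}. An $h$-shortcut preserves reachability and joins every reachable pair by a path of at most $h$ edges. An $(\alpha,h)$-hopset preserves distances and joins every reachable pair by a path of at most $h$ edges whose length is within a factor $\alpha$ of the distance.

Constructing these objects in parallel looks circular, since the constructions themselves run graph searches. Haeupler, Jiang and Saranurak \cite{HJS25} removed the circularity with a blackbox reduction, which is how the algorithms of \cite{ABPS26} are parallelized. They assume an algorithm $\cA_0$ that only works on \emph{shallow} graphs, those of hopbound $\lambda h$. It lowers the hopbound to $h$, loses a factor $1+\eps$ in the distances, and adds $am_0+b$ edges to a graph with $m_0$ edges. From $\cA_0$ they obtain a construction for all graphs, at the following price.
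\begin{enumerate}
\item \textbf{(Range)}: It needs $\lambda>c_0(1+1/\eps^2)\log^3 n$ for a large constant $c_0$. In particular, exact hopsets are excluded. Edge lengths must be polynomially bounded integers.
\item \textbf{(Compounding)}: The stretch is $(1+\eps)^{O(\log_\lambda^2 n)}$ and the size is $n^{o(1)}(1+a)^{O(\log_\lambda^2 n)}(m+b)$. The size improves to $\tO(am+b)$ when $a<1/(c_0\log^2_\lambda n)$.
\item \textbf{(Overhead)}: The reduction is Monte Carlo and has $\tO(\lambda h)$ depth of its own.
\end{enumerate}
We improve all three items under the same hypothesis on $\cA_0$.

\begin{theorem}[Informal version of Theorems \ref{thm:hopset} and \ref{thm:shortcut}]\label{thm:informal}
Let $\lambda h\ge 2h+2$ and $\eps\ge 0$. For some $T=O(\log_\lambda n)$, one can compute a $((1+\eps)^T,h)$-hopset of size $O(T(1+a)^T(am+b)+n)$ for any directed graph with polynomially bounded integer lengths, using $\tO(1)$ calls to $\cA_0$. If $\eps\le 0.4$, the reduction is deterministic, makes at most $T$ calls, and has $O(\log^2 n)$ additional depth. For larger $\eps$, and for shortcuts, it is Las Vegas and has $\tO(h)$ additional depth.
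\end{theorem}

The smaller exponent matters for algorithms that add $\Theta(m)$ edges. For constant $a$, our size bound is $n^{o(1)}(m+b)$ as soon as $\lambda=\omega(1)$. The bound of \cite{HJS25} needs $\lambda=2^{\omega(\sqrt{\log n})}$ for this, and it is vacuous for polylogarithmic $\lambda$.

We obtain two further results. First, the assumption on the lengths can be dropped. If $\lambda h\ge 3h+2$, then arbitrary positive real lengths can be handled with $T=O(\log n\log_\lambda n)$, for every $0\le\eps\le 1/(2T)$ (Theorem~\ref{thm:real}). Second, strongly connected components and single-source reachability in general digraphs reduce to polylogarithmically many reachability computations in DAGs \emph{whose topological order is given} (Corollary~\ref{cor:scc}). Schudy's reduction \cite{Sch08} asks reachability queries on general digraphs. The DAG projections of \cite{HJS26} do lead to sorted DAGs, and they preserve approximate distances as well, but they cost a factor $n^{o(1)}$ and use a shortest path oracle.

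The ideal size bound would be $\tO(am+b)$ for every $a$. We show that it is false (Proposition~\ref{prop:size}). We also show that, for $\lambda\ge\log n$ and $h\le\lambda^{O(1)}$, our $O(\log_\lambda n)$ rounds of calls are optimal among reductions that use constant-depth circuits between rounds (Proposition~\ref{prop:rounds}). We do not know whether the exponent $T$ in the size bound is optimal, whether the extra $\log n$ for real lengths is needed, or whether the shortcut reduction can be made deterministic.

\paragraph{Technical Overview.}
For \emph{hopsets}, no graph decomposition is needed. Suppose all distances below $D$ already have $h$-hop paths. Then all distances below $2D$ have $(2h+1)$-hop paths. Extending the range one scale at a time in this way is standard \cite{Coh00,CFR20}. The obstacle is that $\cA_0$ requires \emph{every} pair to have a short path, including the distant ones. We meet this requirement by adding a hub through which any vertex reaches any other at cost $2D$. The hub truncates all distances at $2D$ and so makes the graph shallow. An edge returned by $\cA_0$ that is shorter than $2D$ cannot rely on the hub, so we keep exactly those edges.

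For \emph{shortcuts}, a hub is useless, because it makes the graph strongly connected and $\cA_0$ may answer with a star. If a topological order of the strongly connected components is known, then $O(\log_\lambda n)$ calls suffice, by merging consecutive blocks as in \cite{HJS25}. The second logarithm in the exponent of \cite{HJS25} arises because this merging is repeated over many epochs, each of which takes the previous shortcuts as input.

Our epochs pass on only an ordering. The forward edges of any ordering form a sorted DAG, which we can shortcut. Give forward edges length $0$ and backward edges length $1$. The shortcut lets us grow balls of polylogarithmic radius in this metric, which is enough to run the low-diameter decomposition of \cite{BNW22,ABC24}. The decomposition never cuts an edge of length $0$, and it cuts each edge of length $1$ with probability at most $1/2$. So it yields an ordering with half as many backward edges, and we discard the shortcut. After $O(\log n)$ epochs we have the true topological order. (Directed expander hierarchies \cite{BBST24} also shrink a set of backward edges level by level.)

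For \emph{real lengths}, there may be too many scales to visit. Contracting short edges, as in \cite{KS97}, would lose exactness. We instead recurse on the number of vertices. Let $t$ be the least threshold at which the edges of length at most $t$ contain a strongly connected set $C$ with more than half of the vertices. Paths shorter than $t$ move through a DAG of small components. Paths of length between $t$ and $nt$ span few scales, so the hub handles them. Any longer shortest path consists of a part shorter than $nt$ and at most two parts that avoid $C$.

\section{Preliminaries}

\paragraph{Graphs and distances.} The input is a digraph $G=(V,E)$ with $n$ vertices, $m$ edges and no isolated vertex. Except in Section~\ref{sec:real}, lengths are positive integers, and those of $G$ are at most $N=n^{O(1)}$. We write $\dist^{(\beta)}_\Gamma(u,v)$ for the least length of a $u$--$v$ path in $\Gamma$ with at most $\beta$ edges. The graph $\Gamma$ has \emph{$\alpha$-approximate hopbound $\beta$} if $\dist^{(\beta)}_\Gamma\le\alpha\cdot\dist_\Gamma$ for all pairs. It has \emph{reachability diameter} at most $\beta$ if every reachable pair is joined by a path with at most $\beta$ edges. We write SCC for strongly connected component, and $\tO(\cdot)$ hides factors polylogarithmic in $n$.

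\paragraph{Shortcuts and hopsets.} An \emph{$h$-shortcut} of $\Gamma$ is a set $H$ of reachable pairs such that $\Gamma\cup H$ has reachability diameter at most $h$. A set $H$ of edges with finite lengths is \emph{valid} for $\Gamma$ if each $(u,v)\in H$ has length at least $\dist_\Gamma(u,v)$. A valid set is an \emph{$(\alpha,\beta,D)$-hopset} if
\[
\dist^{(\beta)}_{\Gamma\cup H}(u,v)\le\alpha\cdot\dist_\Gamma(u,v)\qquad\text{whenever }\dist_\Gamma(u,v)<D .
\]
We call $D$ its \emph{range}. An \emph{$(\alpha,\beta)$-hopset} is one with range $\infty$. If $\Gamma$ has integer lengths, we may take the lengths in $H$ to be integers by rounding them down.

\paragraph{Orderings.} Given an ordered partition $(X_1,\dots,X_z)$ of the vertices, an edge from $X_i$ to $X_j$ is \emph{forward} if $i<j$ and \emph{backward} if $i>j$. The partition is \emph{sound} if every part lies inside an SCC. A sound partition without backward edges is the list of SCCs in topological order. A \emph{sorted DAG} is a DAG given together with a topological order.

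\paragraph{Parameters.} Fix an integer $h\ge2$ and reals $a,b\ge0$ and $\lambda$ with $\lambda h\ge 2h+2$. We assume $\lambda h<n$, since otherwise every graph is shallow. Put
\[
k=\Big\lfloor\frac{\lambda h+1}{h+1}\Big\rfloor,\qquad S_T=T(1+a)^T\big(a(m+2n)+b\big).
\]
Then $k\ge 2$ and
\begin{equation}\label{eq:k}
kh+(k-1)\le\lambda h .
\end{equation}
Also $k\le\lambda<2k+2\le k^3$, so $\log_k n=\Theta(\log_\lambda n)$. If $a\le 1/T$, then $S_T=O(T(am+b))$. Graphs with too few vertices are padded with isolated vertices before they are passed to $\cA_0$. All size bounds come from the next lemma.

\begin{lemma}\label{lem:size}
Consider at most $T$ calls, each returning at most $am_0+b$ edges on an input with $m_0$ edges. If each input has at most $m+2n$ edges besides those returned by earlier calls, then at most $S_T$ edges are returned in total.
\end{lemma}
\begin{proof}
The total $x_i$ after $i$ calls satisfies $x_0=0$ and $x_i\le(1+a)x_{i-1}+a(m+2n)+b$.
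\end{proof}

\section{Reduction to Shallow Graphs}

In the three theorems below, every call to $\cA_0$ is on a graph with at most $m+2n+S_T$ edges, and the work outside the calls is $\tO(m+S_T)$. By \emph{Las Vegas} we mean that the output is correct whenever the answers of $\cA_0$ are, and that the cost bounds hold with high probability.

\begin{theorem}\label{thm:hopset}
Let $\eps\ge0$. Suppose that $\cA_0$, given $\alpha_0\ge1$ and an $n$-vertex digraph with $m_0$ edges and $\alpha_0$-approximate hopbound $\lambda h$, returns an $(\alpha_0(1+\eps),h)$-hopset of size at most $am_0+b$. Let $T=\lceil 2\log_k(n^2N)\rceil+1=O(\log_\lambda n)$. Then a $((1+\eps)^T,h)$-hopset of any digraph $G$ can be computed with the following guarantees.
\begin{enumerate}[(i)]
\item If $(1+\eps)^2\le k$, which holds for all $\eps\le0.4$, the size is at most $S_T$. The algorithm is deterministic, makes at most $T$ calls to $\cA_0$, and has $O(T\log n)$ additional depth.
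\item Otherwise the size is at most $S_T+2n$. The algorithm is Las Vegas, makes $O(T\log n)$ calls to $\cA_0$, and has $\tO(h)$ additional depth.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:shortcut}
Suppose that $\cA_0$, given an $n$-vertex digraph with $m_0$ edges and reachability diameter at most $\lambda h$, returns an $h$-shortcut of size at most $am_0+b$. Let $T=\lceil\log_k(2n)\rceil=O(\log_\lambda n)$. Then a Las Vegas algorithm computes the SCCs of any digraph $G$ in topological order, and an $h$-shortcut of $G$ of size at most $S_T+2n$. It makes $O(T\log n)$ calls to $\cA_0$ and has $\tO(h)$ additional depth.

If $\cA_0$ accepts graphs with $2n$ vertices, then it only has to work on sorted DAGs.
\end{theorem}

The term $2n$ counts one star per SCC; the construction of \cite{HJS25} adds stars as well. An algorithm as in Theorem~\ref{thm:hopset}, run with unit lengths and $\alpha_0=1$, is also an algorithm as in Theorem~\ref{thm:shortcut}.

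\begin{theorem}\label{thm:real}
Let $\lambda h\ge 3h+2$, and let $\cA_0$ be as in Theorem~\ref{thm:hopset}, but for positive real lengths. Let
\[
T=\lceil\log_2 n\rceil\big(3\lceil\log_k(2n)\rceil+1\big)+1=O(\log n\log_\lambda n),
\]
and suppose $0\le\eps\le1/(2T)$. Then a Las Vegas algorithm computes a $((1+\eps)^T,h)$-hopset of size at most $S_T$ for any digraph with positive real lengths. It makes $\tO(1)$ calls to $\cA_0$ and has $\tO(h)$ additional depth, where arithmetic operations and comparisons on lengths have unit cost.
\end{theorem}

\subsection{Reducing Hopsets to Shallow Graphs}\label{sec:hub}

We reserve an arbitrary vertex $r$ to serve as the hub, and write $V'=V\setminus\{r\}$. The three lemmas of this subsection hold for integer and for real lengths.

\begin{lemma}\label{lem:concat}
An $(\alpha,h,D)$-hopset of $\Gamma$ is also an $(\alpha,\lambda h,kD)$-hopset of $\Gamma$.
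\end{lemma}
\begin{proof}
Take a shortest path of length less than $kD$. While the remaining path has length at least $D$, remove its longest prefix of length less than $D$ together with the next edge. Each step removes length at least $D$, so there are at most $k-1$ steps. Thus the path consists of at most $k$ shortest paths of length less than $D$, joined by at most $k-1$ edges. Replace each of them by an $\alpha$-approximate path with at most $h$ edges, and use \eqref{eq:k}.
\end{proof}

\begin{lemma}[Truncation]\label{lem:hub}
Let $H$ be an $(\alpha,\lambda h,D)$-hopset of a graph $\Gamma$ on $V'$, let $D\le M\le\alpha D$, and put $\alpha'=\alpha(1+\eps)$. For integer lengths, assume that $M\ge2$ is an integer. One call to $\cA_0$, on $\Gamma\cup H$ with at most $2n$ extra edges, yields a subset $H'$ of the returned edges such that $H\cup H'$ is an $(\alpha',h,M/\alpha')$-hopset of $\Gamma$.
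\end{lemma}
\begin{proof}
Write $M=M_1+M_2$ with two positive lengths. Obtain $G_0$ from $\Gamma\cup H$ by adding, for every $v\in V'$, an edge $(v,r)$ of length $M_1$ and an edge $(r,v)$ of length $M_2$. Then $\dist_{G_0}(v,r)=M_1$ and $\dist_{G_0}(r,v)=M_2$, and for $u,v\in V'$,
\begin{equation}\label{eq:trunc}
\dist_{G_0}(u,v)=\min\{\dist_\Gamma(u,v),M\}.
\end{equation}

We claim that $G_0$ has $\alpha$-approximate hopbound $\lambda h$. For pairs involving $r$, a single edge is a shortest path. If $\dist_\Gamma(u,v)<D$, then $H$ provides the required path. Otherwise $\dist_{G_0}(u,v)\ge D$, and the path $u,r,v$ has length $M\le\alpha D$.

So $\cA_0$ returns an $(\alpha',h)$-hopset $H_0$ of $G_0$. Let $H'$ consist of the edges of $H_0$ that avoid $r$ and have length less than $M$. By \eqref{eq:trunc}, $H'$ is valid for $\Gamma$. Now let $\dist_\Gamma(u,v)<M/\alpha'$. The graph $G_0\cup H_0$ has a $u$--$v$ path with at most $h$ edges and length at most $\alpha'\dist_\Gamma(u,v)<M$. This path avoids $r$, because $H_0$ is valid for $G_0$ and $\dist_{G_0}(u,r)+\dist_{G_0}(r,v)=M$. Each of its edges is shorter than $M$. Hence it lies in $\Gamma\cup H\cup H'$.
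\end{proof}

\begin{lemma}\label{lem:last}
An $(\alpha,h)$-hopset $H$ of $G-r$ is extended to an $(\alpha(1+\eps),h)$-hopset of $G$ by one call to $\cA_0$ on $G\cup H$.
\end{lemma}
\begin{proof}
The set $H$ is valid for $G$. A shortest path of $G$ consists of at most two shortest paths of $G-r$ and at most two edges incident to $r$. So $G\cup H$ has $\alpha$-approximate hopbound $2h+2\le\lambda h$.
\end{proof}

We now prove Theorem~\ref{thm:hopset}(i).

\paragraph{Algorithm.} Let $\alpha_i=(1+\eps)^i$. We maintain an $(\alpha_i,h,D_i)$-hopset $H_i$ of $G-r$, where $D_i$ is an integer. Since $h\ge2$ and all lengths are at least $1$, we may start with $H_0=\emptyset$ and $D_0=3$. While $D_i<nN$, regard $H_i$ as an $(\alpha_i,\lambda h,kD_i)$-hopset by Lemma~\ref{lem:concat}, and apply Lemma~\ref{lem:hub} with
\[
D=kD_i,\qquad M=M_i:=\lfloor\alpha_ikD_i\rfloor .
\]
This gives $H_{i+1}$. As distances are integers, we may take $D_{i+1}=\lceil M_i/\alpha_{i+1}\rceil$. Once $D_i\ge nN$, the range covers all finite distances, and we finish with Lemma~\ref{lem:last}.

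\paragraph{Correctness (stretch and size).} Since $1+\eps\le\sqrt k$,
\[
D_{i+1}\ge\frac{\alpha_ikD_i-1}{\alpha_{i+1}}\ge\sqrt k\,D_i-1 .
\]
As $\sqrt k\ge1.4$, induction gives $D_i\ge(5+k^{i/2})/2$. So the loop ends after at most $\lceil2\log_k(2nN)\rceil\le T-1$ rounds, and there are at most $T$ calls. The stretch is at most $(1+\eps)^T$, and Lemma~\ref{lem:size} bounds the size by $S_T$.

\paragraph{Complexity.} The numbers $M_i$ do not depend on the edges of $G$. They are polynomially bounded because $\alpha_i\le k^{T/2}$, so $\cA_0$ only sees polynomially bounded integer lengths. Apart from its call, a round adds the hub edges and filters a list of edges by length. This takes linear work and $O(\log n)$ depth. \qed

\subsection{Reducing General Graphs to Sorted DAGs}\label{sec:scc}

Let $F$ be a sorted DAG. A \emph{closure query} on $F$ specifies an ordered partition of $V(F)$ for which $F$ has no backward edge, and a vertex set $U$. It asks for the vertices that can be reached from $U$, or for those that can reach $U$, using only edges with both ends in the same part.

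\begin{lemma}\label{lem:halve}
Let $\Pi$ be a sound ordered partition of $G$ with $\beta$ backward edges. Let $F$ be the sorted DAG obtained by contracting the parts of $\Pi$ and keeping the forward edges. There is a randomized algorithm that always returns a sound ordered partition of $G$, and the expected number of its backward edges is at most $\beta/2$. It makes $O(\log^4n)$ closure queries on $F$, and has $\tO(m)$ additional work and $\tO(1)$ additional depth.
\end{lemma}

The carving step below is adapted from the parallel low-diameter decomposition of \cite{ABC24}. We give a full proof because we need its behavior on edges of length $0$, and soundness with probability one.

\paragraph{Algorithm.} Let $Q$ be the multigraph obtained by contracting the parts of $\Pi$ and deleting loops. Give length $0$ to the edges of $F$, and length $1$ to the $\beta$ backward edges. Set
\[
L=\lceil\log_{10/9}n\rceil,\qquad p=\frac1{8L},\qquad R=\lceil5p^{-1}\ln n\rceil,\qquad \mu=\lceil70\ln n\rceil .
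\]
We refine an ordered partition of $V(Q)$ into \emph{pieces}, each of which is \emph{active} or \emph{final}. Initially $V(Q)$ is one active piece. A piece with one vertex is always declared final, and empty pieces are dropped. In each of $L$ levels, every active piece $X$ is processed as follows. Here $\Ball^+(v,\rho)$ is the set of vertices at distance at most $\rho$ from $v$ in $Q[X]$, and $\Ball^-(v,\rho)$ is the set at distance at most $\rho$ to $v$.
\begin{enumerate}
\item Draw $\mu$ pivots from $X$ independently and uniformly. A vertex $v$ is \emph{out-light} if $\Ball^+(v,R)$ contains at most $\mu/2$ pivots, counted with multiplicity. Define \emph{in-light} in the same way using $\Ball^-(v,R)$.
\item Every $v\in X$ draws an independent integer radius $\rho_v\ge0$ with $\Pr[\rho_v\ge j]=(1-p)^j$.
\item List the balls $\Ball^+(v,\rho_v)$ of the out-light vertices in order of vertex identifiers. Let $A^+$ be the union of the shortest prefix of the list that covers more than $|X|/10$ vertices, or of the whole list if there is no such prefix. Define $A^-$ in the same way from the balls $\Ball^-(v,\rho_v)$ of the in-light vertices.
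\item If $|A^+|>|X|/10$, replace $X$ by $(X\setminus A^+,\,A^+)$. Otherwise, if $|A^-|>|X|/10$, replace $X$ by $(A^-,\,X\setminus A^-)$. Otherwise replace $X$ by
\[
\big(A^-,\ X\setminus(A^-\cup A^+),\ A^+\setminus A^-\big)
\]
and declare the middle piece final. The other new pieces are active.
\end{enumerate}
If some radius exceeds $R$, or an active piece remains after $L$ levels, the algorithm \emph{fails} and returns $\Pi$. Otherwise it undoes the contraction and returns the pieces in their order. For the analysis, we let the $L$ levels run to the end even when a radius exceeds $R$.

\paragraph{Correctness (soundness).} In the last case of Step 4, $A^+$ contains all out-light vertices and $A^-$ contains all in-light vertices. So for any $u,v$ in the middle piece, each of $\Ball^+(u,R)$ and $\Ball^-(v,R)$ contains more than half of the pivots. These balls intersect, and $u$ reaches $v$ in $Q$. Since $\Pi$ is sound, reachability in $Q$ implies reachability in $G$. Hence every final piece lies inside an SCC of $G$.

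\paragraph{Correctness (failure probability).} A given radius exceeds $R$ with probability at most $e^{-pR}\le n^{-5}$. If $|\Ball^+(v,R)|>0.7|X|$, then by Hoeffding's inequality $v$ is out-light with probability at most $e^{-0.08\mu}\le n^{-5}$. The same holds for $\Ball^-$. So with probability at least $1-3Ln^{-4}\ge3/4$, none of these events occurs for any vertex at any level.

In that case every listed ball has at most $0.7|X|$ vertices, so $|A^+|,|A^-|\le0.8|X|$. In all three cases of Step 4, each new active piece then has at most $0.9|X|$ vertices. No active piece survives $L$ levels. Thus the algorithm fails with probability at most $1/4$.

\paragraph{Correctness (backward edges).} Step 4 makes an edge of $Q[X]$ backward only if the edge leaves $A^+$ or enters $A^-$. An edge of length $0$ does neither. So $F$ has no backward edge at any time.

Consider an edge $(x,y)$ of length $1$ in $Q[X]$, and fix the pivots. If the edge leaves $A^+$, then the first ball in the whole list that contains $x$ does not contain $y$. Condition on this first ball being the one centered at $v$, and let $d=\dist_{Q[X]}(v,x)$. The only condition this places on $\rho_v$ is $\rho_v\ge d$. The ball can miss $y$ only if $\rho_v=d$, which has conditional probability $p$. So the edge leaves $A^+$ with probability at most $p$, and by symmetry it enters $A^-$ with probability at most $p$. Over all levels, it becomes backward with probability at most $2pL=1/4$. Including the case of failure, the expected number of backward edges in the output is at most $\beta/4+\beta/4$.

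\paragraph{Complexity.} Suppose each active piece has some centers $v$ with radii $\sigma_v\le R$. We can compute the union of their out-balls, in all pieces at once, with $R+1$ closure queries. Let $U_{R+1}=\emptyset$. For $j=R,\dots,0$, let $U_j$ be the closure of the set that consists of $U_{j+1}$, the centers of radius $j$, and the heads of the length-$1$ edges that start in $U_{j+1}$ and stay in their piece. By induction $U_j=\bigcup_{\sigma_v\ge j}\Ball^+(v,\sigma_v-j)$, so $U_0$ is the desired union. In-balls are symmetric.

Step 1 takes $2\mu$ such computations, since a pivot $s$ lies in $\Ball^{\pm}(v,R)$ exactly when $v\in\Ball^{\mp}(s,R)$. Step 3 takes $O(\log n)$ of them, by a binary search on the prefix length that runs in all pieces at once. The total is $O(LR\log n)=O(\log^4n)$ queries. Each comes with $\tO(m)$ work and $\tO(1)$ depth of bookkeeping. This proves Lemma~\ref{lem:halve}. \qed

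\begin{corollary}\label{cor:scc}
With high probability, $O(\log n)$ applications of Lemma~\ref{lem:halve} find the SCCs of $G$ in topological order. Consequently, this problem and single-source reachability in $G$ have Las Vegas reductions to $O(\log^5n)$ instances of single-source reachability on sorted DAGs with at most $n+1$ vertices and $m+n$ edges. The reductions have $\tO(m)$ additional work and $\tO(1)$ additional depth.
\end{corollary}
\begin{proof}
Start from the singletons in any order, and apply the lemma until no backward edge is left. A backward edge remains after $t$ applications with probability at most $m2^{-t}$. A closure query is a reachability computation in a subgraph of $F$, or of its reverse, from a new source joined to $U$. Once the SCCs are sorted, contracting them turns $G$ into a sorted DAG.
\end{proof}

\subsection{Reducing Shortcuts to Shallow Graphs}\label{sec:shortcut}

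The next lemma is the block merging of \cite[Section 3.1]{HJS25}.

\begin{lemma}\label{lem:merge}
Suppose a graph $\Gamma$ has an ordered partition into $z$ parts with no backward edge, and each part induces a graph of reachability diameter at most $h$. Then $\lceil\log_kz\rceil$ calls to the algorithm $\cA_0$ of Theorem~\ref{thm:shortcut} give an $h$-shortcut of $\Gamma$. Each call is on a subgraph of $\Gamma$ together with edges returned earlier. If all parts are singletons, each call is on a sorted DAG.
\end{lemma}
\begin{proof}
Group the parts into blocks of $k^j$ consecutive parts, and let $\Gamma_j$ be the disjoint union of the graphs induced by these blocks. The empty set is an $h$-shortcut of $\Gamma_0$. Let $H$ be an $h$-shortcut of $\Gamma_j$. A path in $\Gamma_{j+1}$ consists of at most $k$ paths of $\Gamma_j$ joined by at most $k-1$ edges. By \eqref{eq:k}, $\Gamma_{j+1}\cup H$ has reachability diameter at most $\lambda h$, and one call extends $H$ to an $h$-shortcut of $\Gamma_{j+1}$. Returned edges are reachable pairs, so they are never backward.
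\end{proof}

We now prove Theorem~\ref{thm:shortcut}.

\paragraph{Algorithm.} Compute the SCCs in topological order by Corollary~\ref{cor:scc}. At the start of each application of Lemma~\ref{lem:halve}, compute an $h$-shortcut $H$ of its sorted DAG $F$ by Lemma~\ref{lem:merge}. Answer each closure query by breadth-first search in $F\cup H$, restricted to edges with both ends in the same part. Discard $H$ when the application ends.

Next, choose a vertex $c$ in every SCC and add the \emph{star} edges $(v,c)$ and $(c,v)$ for all other $v$ in that SCC. Every SCC now has diameter at most $2\le h$. Apply Lemma~\ref{lem:merge} once more, and return its output together with the stars.

\paragraph{Correctness (closure queries).} The partition in a closure query has no backward edge in $F$, and therefore none in $H$. So any path of $F\cup H$ between two vertices of a part $X$ stays inside $X$. It follows that $F[X]$ and $(F\cup H)[X]$ have the same reachable pairs, and that the latter has reachability diameter at most $h$. The search is thus correct and ends within $h$ steps.

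\paragraph{Correctness (shortcut size).} Each use of Lemma~\ref{lem:merge} starts afresh from a graph with at most $m+2n$ edges, and makes at most $T$ calls. By Lemma~\ref{lem:size}, it returns at most $S_T$ edges. The stars add at most $2n$.

\paragraph{Complexity.} With high probability Lemma~\ref{lem:merge} is used $O(\log n)$ times, for $O(T\log n)$ calls. There are $\tO(1)$ searches, each with $\tO(m+S_T)$ work and $\tO(h)$ depth.

\paragraph{Using only sorted DAGs.} Only the last use of Lemma~\ref{lem:merge} involves cycles. To avoid them, split every vertex $v$ that is not a star center into $v^-$ and $v^+$, and put $c^-=c^+=c$ for the centers. Use the edges $(v^-,c)$ and $(c,v^+)$ for the stars, and the edge $(u^+,v^-)$ for each edge $(u,v)$ of $G$ between different SCCs. This is a DAG with fewer than $2n$ vertices and at most $m+2n$ edges, and the order of the SCCs sorts it. Moreover, $u$ reaches $v$ in $G$ if and only if $u^-$ reaches $v^+$. Compute an $h$-shortcut of this DAG by Lemma~\ref{lem:merge}, and identify the two copies of each vertex. Together with the stars, the result is an $h$-shortcut of $G$. \qed

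\begin{proof}[Proof of Theorem~\ref{thm:hopset}(ii)]
Compute an $h$-shortcut by Theorem~\ref{thm:shortcut}, and give each of its edges length $nN$. These edges are valid, and every reachable pair has a path with at most $h$ edges and length at most $n^2N$. Since $1+\eps>\sqrt k$, the stretch is at most $n^2N\le k^{T/2}<(1+\eps)^T$.
\end{proof}

\subsection{Reducing Real Lengths to Shallow Graphs}\label{sec:real}

We prove Theorem~\ref{thm:real}. By Lemma~\ref{lem:last}, it suffices to build a hopset of $G-r$ and spend one more call. We write $G_{<t}$ and $G_{\le t}$ for the subgraphs formed by the edges of length less than $t$ and at most $t$.

\paragraph{Algorithm (decomposition).} We build a tree of vertex sets with root $V'$, in which singletons are leaves. Let $X$ be a node with $|X|\ge2$. If $G[X]$ has an SCC with more than $|X|/2$ vertices, let $t_X$ be the least $t$ for which $G_{\le t}[X]$ has such an SCC, and let $C_X$ be that SCC. Otherwise, let $t_X$ be twice the largest length in $G$, and let $C_X=X$. The children of $X$ are the SCCs of $G_{<t_X}[X]$ that lie in $C_X$, together with $X\setminus C_X$ if it is nonempty. In both cases:
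\begin{enumerate}[(a)]
\item the children partition $X$, and each has at most $|X|/2$ vertices;
\item every SCC of $G_{<t_X}[X]$ is contained in a child;
\item every finite distance in $G[X]$ between two vertices of $C_X$ is less than $nt_X$.
\end{enumerate}
By (a), the internal nodes occupy at most $\lceil\log_2n\rceil$ levels, and the nodes of a level are disjoint.

\paragraph{Algorithm (one level).} We process the levels from the bottom up, and compute a hopset $H_X$ of $G[X]$ with hopbound $h$ for every node $X$. Leaves get the empty set. Throughout, $\alpha$ denotes $(1+\eps)^i$, where $i$ is the number of calls made so far in this bottom-up pass. We will have $i\le T$, so $\alpha\le e^{1/2}<2$.

All internal nodes of a level are handled together. Divide the lengths in each $G[X]$, and in the hopsets of its children, by $t_X$, so that $t_X=1$. This scaling is undone at the end of the level. Let $\Gamma$ be the disjoint union of the graphs $G[X]$, padded to the vertex set $V'$. A hopset of $\Gamma$ splits into hopsets of the graphs $G[X]$. We build one in three steps.

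\paragraph{Step 1 (distances below $1/\alpha$).} For each $X$, list the SCCs of $G_{<1}[X]$ in topological order, and group them into blocks of $k^j$ consecutive SCCs. Let $\Gamma_j$ be the disjoint union of the graphs $G[I]$ over all blocks $I$ of all nodes of the level. Then $\Gamma_j=\Gamma$ for $j=\lceil\log_kn\rceil$. We compute an $(\alpha,h,1/\alpha)$-hopset of $\Gamma_j$ for $j=0,1,\dots$ in turn.

For $j=0$, let $K$ be one of these SCCs, and let $Y\supseteq K$ be the child given by (b). Keep the edges of $H_Y$ that have both ends in $K$ and length less than $1$. A path of length less than $1$ in $G[Y]\cup H_Y$ expands to a walk in $G_{<1}[X]$ that is no longer and visits all of its vertices. If the ends of the path are in $K$, this walk stays in $K$. Applied to single edges, this shows that the kept edges are valid for $G[K]$. Now let $\dist_{G[K]}(u,v)<1/\alpha$. The graph $G[Y]\cup H_Y$ has a $u$--$v$ path with at most $h$ edges and length at most $\alpha\dist_{G[K]}(u,v)<1$. By the same observation, this path uses only edges of $G[K]$ and kept edges.

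For the induction step, take a shortest path of $\Gamma_{j+1}$ of length less than $1/\alpha$. It lies in some $G_{<1}[X]$, so it visits the SCCs in their order. It therefore consists of at most $k$ shortest paths of $\Gamma_j$, each shorter than $1/\alpha$, joined by at most $k-1$ edges. By \eqref{eq:k}, our hopset of $\Gamma_j$ is an $(\alpha,\lambda h,1/\alpha)$-hopset of $\Gamma_{j+1}$. Lemma~\ref{lem:hub} with $D=1/\alpha$ and $M=1$ extends it to an $(\alpha',h,1/\alpha')$-hopset of $\Gamma_{j+1}$, where $\alpha'=\alpha(1+\eps)$.

\paragraph{Step 2 (distances below $n$).} We now have a hopset of $\Gamma$ with range at least $1/2$. Given range $D$, apply Lemma~\ref{lem:concat} and then Lemma~\ref{lem:hub} with $M=\alpha kD$. The range becomes $kD/(1+\eps)\ge\sqrt k\,D$. After at most $2\lceil\log_k(2n)\rceil$ calls it is at least $n$.

\paragraph{Step 3 (all distances).} Let $H$ be the union of the hopset from Step 2 and the hopsets of all children. It is valid for $\Gamma$. Consider a shortest path $P$ of $G[X]$. If $P$ avoids $C_X$, it lies in the child $X\setminus C_X$, whose hopset handles it. Otherwise, let $x$ and $y$ be the first and last vertices of $P$ in $C_X$. By (c), the subpath from $x$ to $y$ is shorter than $n$, so Step 2 handles it. The rest of $P$ consists of at most two paths in $G[X\setminus C_X]$ and at most two edges. Hence $\Gamma\cup H$ has $\alpha$-approximate hopbound $3h+2\le\lambda h$. One call to $\cA_0$ extends $H$ to a hopset of $\Gamma$ with hopbound $h$.

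\paragraph{Correctness (stretch and size).} Each level makes at most $3\lceil\log_k(2n)\rceil+1$ calls. With the call of Lemma~\ref{lem:last}, there are at most $T$, so the stretch is at most $(1+\eps)^T$. Up to scaling, each input consists of edges of $G$, at most $2n$ hub edges, and edges returned earlier. Lemma~\ref{lem:size} bounds the size by $S_T$.

\paragraph{Complexity.} It remains to build the tree. On each level, we find all thresholds $t_X$ by a simultaneous binary search over the sorted edge lengths. This takes $O(\log n)$ SCC computations on disjoint unions of subgraphs of $G$, and one more gives the children and the orders used in Step 1. Each is done by Theorem~\ref{thm:shortcut}, running $\cA_0$ with unit lengths, and the edges it produces are discarded. In total we use $\tO(1)$ calls, $\tO(m+S_T)$ additional work and $\tO(h)$ additional depth. \qed

\appendix
\section{Limits of Reductions to Shallow Graphs}

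We first show that no reduction, whatever its running time, can achieve size $n^{o(1)}(am+b)$ for all $a$. The reason is that on sparse graphs, a constant-factor decrease of the hopbound is polynomially cheaper than a decrease to $h$. Small decreases of the diameter in sparse graphs were studied earlier in \cite{KP23}.

\begin{proposition}\label{prop:size}
For every integer $\lambda\ge3$ there is $\gamma>0$ such that the following holds for infinitely many $n$ and all $2\le h\le n^\gamma$. An algorithm $\cA_0$ as in Theorems \ref{thm:hopset} and \ref{thm:shortcut} exists with $\eps=0$, $a=(\lambda+2)n^{1-1/\lambda}$ and $b=0$. Yet for some digraph with $n$ vertices and $m$ edges, every $h$-shortcut has size $\Omega(n^{1/(2\lambda)})\cdot(am+b)$.
\end{proposition}
\begin{proof}
Let $\Delta=n^{1/\lambda}$, and call a vertex \emph{heavy} if its out-degree exceeds $\Delta$. The algorithm $\cA_0$ returns the following pairs, each with its true distance as length.
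\begin{itemize}
\item All reachable pairs with a heavy endpoint. There are at most $2nm_0/\Delta$ of them.
\item The endpoints of all paths with at most $\lambda$ edges and no heavy internal vertex. There are at most $\lambda m_0\Delta^{\lambda-1}$ of them.
\end{itemize}
This is at most $am_0$ edges. Take any path with at most $\lambda h$ edges. If it has a heavy internal vertex, it can be replaced by two edges of the first kind. Otherwise it can be replaced by at most $h$ edges of the second kind. Its length does not increase in either case, so $\cA_0$ is correct.

Hesse \cite{Hes03} (see also \cite[Section 6]{ABP18}) proved that for every $\delta>0$ there is $\gamma>0$ such that, for infinitely many $n$, some $n$-vertex digraph with $O(n^{1+\delta})$ edges needs $\Omega(n^{2-\delta})$ edges in every $n^\gamma$-shortcut. Take $\delta=1/(4\lambda)$. Then $am=O(n^{2-3\delta})$, and the ratio of the two bounds is $\Omega(n^{2\delta})$.
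\end{proof}

The second limit concerns the number of rounds. Encode a graph by its matrix of $O(\log n)$-bit lengths. A \emph{circuit reduction} is a polynomial-size circuit, made of NOT gates, unbounded fan-in AND and OR gates, and gates for $\cA_0$, that outputs a hopset of hopbound $h$ for every correct $\cA_0$. Between two calls, the algorithm of Theorem~\ref{thm:hopset}(i) only inserts constants, compares entries with a constant, and takes entrywise minima. It is therefore a circuit reduction of depth $O(\log_\lambda n)$.

\begin{proposition}\label{prop:rounds}
Every circuit reduction has depth $\Omega(\log n/\log(\lambda h\log n))$. This holds even for $\eps=0$, $a=0$ and $b=n^2$, and with any finite stretch allowed in the output. For $\lambda\ge\log n$ and $h\le\lambda^{O(1)}$, the bound is $\Omega(\log_\lambda n)$.
\end{proposition}
\begin{proof}
Let $\cA_0$ return an edge of length $\dist^{(\lambda h)}_{G_0}(u,v)$ for every pair for which this is finite. This is a correct algorithm. It has constant-depth circuits of size $2^{O(\lambda h\log n)}$: there are $n^{O(\lambda h)}$ candidate walks, the length of each depends on $O(\lambda h\log n)$ input bits, and a minimum can be taken in constant depth.

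Substitute these circuits into a reduction of depth $d$, and apply one more copy to the union of $G$ and the output. This gives a circuit of depth $O(d)$ and size $2^{O(\lambda h\log n)}$ that decides reachability. The parity of $\Omega(n)$ bits is an instance of reachability in a layered graph of width two, in which each bit chooses between the straight and the crossed matching. By H{\aa}stad's theorem \cite{Has86}, circuits of depth $d'$ for the parity of $\nu$ bits have size $2^{\Omega(\nu^{1/(d'-1)})}$. Hence $n^{\Omega(1/d)}=O(\lambda h\log n)$, which is the claim.
\end{proof}

\end{document}
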